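\documentclass[reqno]{amsart}
\usepackage[left=3.2cm, right=3.2cm, bottom=4cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\SS{\mathbb{S}}
\def\H{\mathcal{H}}
\renewcommand{\d}{\text{\rm d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of sharp mixed norm spherical restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{42B10, 33C10}
\keywords{Fourier restriction, sphere, extremizers, Bessel functions, monotonicity in the order, mixed norm.}

\begin{abstract}
Let $d\geq 2$ and $2d/(d-1)<q\leq\infty$. We give a short proof that the constants are the only extremizers of Vega's inequality
\[
\big\|\widehat{f\sigma}\big\|_{L^q_{\rm rad}L^2_{\rm ang}(\R^d)} \leq {\bf C}_{d,q}\, \|f\|_{L^2(\SS^{d-1})}.
\]
Carneiro, Oliveira e Silva and Sousa proved this for an open set of exponents containing the admissible even integers and $\infty$, and Xu recently reached the full range. Our argument covers the full range, treats all dimensions and all harmonic degrees together, and involves no numerical estimates. We show that the relevant weighted integral of $|J_\mu|^q$ between two consecutive zeros decreases with the order $\mu$. The sign of its derivative is found by integrating by parts and completing a square. The resulting strict ordering of all the harmonic modes appears to be new on the circle.
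\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is a sharp Fourier extension inequality on the sphere, together with the comparison of Bessel integrals on which it rests. We first set up the notation and state the results. Earlier proofs, and what ours has in common with them, are discussed afterwards.

\subsection{Main results}
Let $\sigma$ be the surface measure on $\SS^{d-1}\subset\R^d$, with $d\geq2$, and write
\[
\widehat{f\sigma}(x)=\int_{\SS^{d-1}}e^{-ix\cdot\xi}f(\xi)\,\d\sigma_\xi .
\]
For $2d/(d-1)<q\leq\infty$, an inequality of L. Vega \cite{Vega} states that
\begin{equation}\label{Vega}
\big\|\widehat{f\sigma}\big\|_{L^q_{\rm rad}L^2_{\rm ang}(\R^d)}:=
\left(\int_0^{\infty}\left(\int_{\SS^{d-1}}\big|\widehat{f\sigma}(r\omega)\big|^2\d\sigma_\omega\right)^{q/2}r^{d-1}\,\d r\right)^{1/q}\leq {\bf C}_{d,q}\, \|f\|_{L^2(\SS^{d-1})},
\end{equation}
with a supremum in $r$ when $q=\infty$. Here ${\bf C}_{d,q}$ stands for the best constant, and an extremizer is a complex-valued $f\neq0$ for which equality holds. Throughout the note we put
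\[
\nu:=\tfrac d2-1,\qquad \varphi_k(r):=r^{-\nu}J_{\nu+k}(r),\qquad
\Lambda_{d,q}(k):=\|\varphi_k\|_{L^q((0,\infty),\,r^{d-1}\d r)}
\]
for $k=0,1,2,\ldots$, where $J_\mu$ is the Bessel function of the first kind.

\begin{theorem}\label{Thm1}
Let $d\geq2$ and $2d/(d-1)<q\leq\infty$.
\begin{itemize}
\item[(i)] We have $\Lambda_{d,q}(k)<\Lambda_{d,q}(0)<\infty$ for all $k\geq1$, and $\lim_{k\to\infty}\Lambda_{d,q}(k)=0$. If $q<\infty$, then in fact
\begin{equation}\label{chain}
\Lambda_{d,q}(0)>\Lambda_{d,q}(1)>\Lambda_{d,q}(2)>\cdots.
\end{equation}
\item[(ii)] Inequality \eqref{Vega} holds with best constant
\[
{\bf C}_{d,q}=(2\pi)^{d/2}\max_{k\geq0}\Lambda_{d,q}(k)=(2\pi)^{d/2}\Lambda_{d,q}(0),
\]
and its extremizers are exactly the nonzero constant functions.
\end{itemize}
\end{theorem}

\noindent{\sc Remark:} This contains all three parts of the main theorem of Carneiro, Oliveira e Silva and Sousa \cite[Theorem 1]{COS}. The first part of that theorem consists of the limit in (i), the first identity in (ii), and the description of the extremizers as the spherical harmonics of a maximizing degree; by (i), that degree is $0$. The other two parts say that the set $\mathcal A_d$ of exponents for which only constants extremize contains $\infty$ and the admissible even integers, and is open. Here $\mathcal A_d=(2d/(d-1),\infty]$. Theorems 3 and 4 of \cite{COS}, which place further exponents in $\mathcal A_d$, follow too.

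\smallskip

We obtain \eqref{chain} by letting the order vary continuously and working between consecutive zeros. Let $j_{\mu,1}<j_{\mu,2}<\cdots$ be the positive zeros of $J_\mu$, and set $j_{\mu,0}:=0$. We call the intervals $(j_{\mu,n},j_{\mu,n+1})$, $n\geq0$, the \emph{arches} of $J_\mu$.

\begin{theorem}\label{Thm2}
Let $d\geq2$ and $2d/(d-1)\leq q<\infty$. For each $n\geq0$, the function
\[
I_n(\mu):=\int_{j_{\mu,n}}^{j_{\mu,n+1}}\big|r^{-\nu}J_\mu(r)\big|^q\,r^{d-1}\,\d r
\]
is strictly decreasing on $[\nu,\infty)$.
\end{theorem}

\subsection{A brief account of earlier proofs}
The sharp form of \eqref{Vega} for $(d,q)=(2,6)$ is due to Foschi and Oliveira e Silva \cite{FOS}. The general problem was reduced in \cite{COS} to a comparison of the numbers $\Lambda_{d,q}(k)$, and we repeat that reduction in \S\ref{sec:reduction}. In \cite{COS} the limit in Theorem \ref{Thm1} comes from Stempak's uniform $L^p$ asymptotics for Bessel functions \cite{Stempak}. The even exponents are then treated by delta calculus and Gegenbauer polynomials, and the other exponents by interpolation, explicit bounds and numerical integration. Ciccone and Sousa \cite{CS} enlarged the range for $d\leq10$ and proved \eqref{chain} for $q=\infty$.

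The closest work to ours is that of Xu \cite{Xu}, who first proved part (ii) of Theorem \ref{Thm1} in the full range, as well as \eqref{chain} for $d\geq3$. Xu's proof combines three arguments. For $d\geq3$, the degrees $0$ and $1$ are compared through a flux identity and a reflected Wronskian. The higher degrees are compared by differentiating in the order with an identity of Landau \cite{La1,La2}. The integrand so obtained changes sign in general, and a series of quantitative estimates shows that its negative part prevails. The circle is handled separately, by means of Hankel asymptotics, with the conclusion $\Lambda_{2,q}(k)<\Lambda_{2,q}(0)$.

We also differentiate in the order with Landau's identity, and our formula \eqref{first} appears, for the whole half-line, in \cite[\S3.1]{Xu}. Two observations then replace the remaining work. First, on a single arch it is enough to consider one power weight, which depends on $q$ but not on $d$. Second, for that weight, a differential equation satisfied by Landau's kernel lets us integrate by parts again, and the new integrand has only one sign. Thus there are no competing terms to estimate, and neither the lowest degrees nor the circle needs its own argument.

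\section{From Bessel integrals to extremizers}

Here we deduce Theorem \ref{Thm1} from Theorem \ref{Thm2}. Let $\H_k^d$ be the space of spherical harmonics of degree $k$ on $\SS^{d-1}$. We use the classical formula \cite[Chapter IV, Theorem 3.10]{SW}
\begin{equation}\label{FB}
\widehat{P\sigma}(r\omega)=(2\pi)^{d/2}\,i^{-k}\,\varphi_k(r)\,P(\omega)\qquad(P\in\H_k^d,\ r\geq0,\ \omega\in\SS^{d-1}).
\end{equation}

\subsection{The case $q=\infty$}
Let $m_k=\dim\H_k^d$, and let $P_1,\ldots,P_{m_k}$ be an orthonormal basis of $\H_k^d$. Bessel's inequality for the function $\xi\mapsto e^{ir\omega\cdot\xi}$ gives $\sum_\ell|\widehat{P_\ell\sigma}(r\omega)|^2\leq\sigma(\SS^{d-1})$. Integrating in $\omega$ and using \eqref{FB}, we get
\[
(2\pi)^d\,m_k\,\varphi_k(r)^2\leq\sigma(\SS^{d-1})^2=\widehat{\sigma}(0)^2=(2\pi)^d\varphi_0(0)^2 .
\]
Hence $\Lambda_{d,\infty}(0)=\varphi_0(0)$ and $\Lambda_{d,\infty}(k)\leq m_k^{-1/2}\Lambda_{d,\infty}(0)$. Since $m_k\geq2$ for $k\geq1$, the strict inequality in (i) follows. So does the limit when $d\geq3$, because then $m_k\to\infty$. When $d=2$ the limit is the familiar fact that $\sup_r|J_k(r)|\to0$; indeed $|J_k|\leq k^{-1/3}$ by \cite{La1}.

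\subsection{The case $q<\infty$}
The function $\varphi_0$ is bounded and is $O(r^{-(d-1)/2})$ at infinity, so $\Lambda_{d,q}(0)<\infty$. Since
\[
\Lambda_{d,q}(k)^q=\sum_{n\geq0}I_n(\nu+k),
\]
Theorem \ref{Thm2} yields \eqref{chain}. Now choose $p$ with $2d/(d-1)<p<q$. By \eqref{chain} for the exponent $p$,
\[
\Lambda_{d,q}(k)^q\leq\Lambda_{d,\infty}(k)^{q-p}\,\Lambda_{d,p}(k)^p\leq\Lambda_{d,\infty}(k)^{q-p}\,\Lambda_{d,p}(0)^p ,
\]
which tends to $0$ as $k\to\infty$. This proves part (i).

\subsection{The sharp inequality}\label{sec:reduction}
Write $f\in L^2(\SS^{d-1})$ as $f=\sum_{k\geq0}f_k$ with $f_k\in\H_k^d$. The series $\sum_k\widehat{f_k\sigma}$ converges uniformly to $\widehat{f\sigma}$. By \eqref{FB}, orthogonality, the triangle inequality in $L^{q/2}$ and part (i),
\begin{align*}
(2\pi)^{-d}\,\big\|\widehat{f\sigma}\big\|^2_{L^q_{\rm rad}L^2_{\rm ang}(\R^d)}
&=\Big\|\sum_{k\geq0}\|f_k\|_2^2\,\varphi_k^2\Big\|_{L^{q/2}(r^{d-1}\d r)}\\
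&\leq\sum_{k\geq0}\Lambda_{d,q}(k)^2\,\|f_k\|_2^2\ \leq\ \Lambda_{d,q}(0)^2\,\|f\|_2^2 .
\end{align*}
This is valid for $q=\infty$ as well. The last inequality is strict unless $f=f_0$, and for $f=f_0$ both inequalities are equalities. Part (ii) follows.

\section{Monotonicity of Bessel integrals in the order}

It remains to establish Theorem \ref{Thm2}.

\subsection{Preliminaries}
Fix $\mu>0$. We denote $\partial/\partial\mu$ by a dot and write
\[
D=r\,\frac{\d}{\d r},\qquad J=J_\mu,\qquad N=r^2-\mu^2,\qquad h=\frac{DJ}{J},\qquad g=\frac{\dot J}{J},
\]
the last two functions being defined on each arch. Bessel's equation, its derivative in $\mu$, and its Riccati form are
\begin{equation}\label{ODE}
(D^2+N)J=0,\qquad (D^2+N)\dot J=2\mu J,\qquad Dh=-(N+h^2).
\end{equation}
The power series of $J$ shows that, for $m\geq0$ and locally uniformly in $\mu$,
\begin{equation}\label{origin}
D^mJ=O(r^\mu)\quad\text{and}\quad D^m\dot J=O(r^\mu|\log r|)\qquad\text{as } r\to0^+.
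\end{equation}
Let $K_0,K_1$ be the modified Bessel functions of the second kind, which are positive on $(0,\infty)$, and define
\[
A(r):=\int_0^\infty K_0(2r\sinh t)\,e^{-2\mu t}\,\d t,\qquad B:=D^2A .
\]
If $Y=Y_\mu$ is the Bessel function of the second kind, the Wronskian identity \cite[\S3.63]{Wa} and Watson's formula \cite[\S13.73]{Wa} read
\begin{equation}\label{Watson}
J\,DY-Y\,DJ=\frac2\pi,\qquad \dot J\,Y-J\,\dot Y=\frac4\pi\,A .
\end{equation}

In the next lemma, (ii) is Landau's identity \cite{La1,La2}, and the inequality in (iv) is the known Tur\'an inequality $J_{\mu+1}^2\geq J_\mu J_{\mu+2}$ in different notation. The proof of (iii) goes through the classical third order operator that annihilates products of Bessel functions, which Wilkins \cite{Wi} used in his proof of Nicholson's formula. We include all the proofs.

\begin{lemma}[Bessel facts]\label{facts}\hfill
\begin{itemize}
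\item[(i)] For $m\geq1$ the function $D^mA$ is bounded on $(0,\infty)$. Moreover, $0<B\leq-DA$.
\item[(ii)] $\dot J=J\,DA-2A\,DJ$.
\item[(iii)] $D^2B+4NB=-4r^2(2A+3DA)$.
\item[(iv)] On each arch, $g$ is increasing and $N+h^2\geq2(\mu-h)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $x=2r\sinh t$. Under the integral sign $D$ acts as $x\partial_x$, and
\[
(x\partial_x)K_0=-xK_1,\qquad (x\partial_x)^2K_0=x^2K_0 .
\]
These functions, and all the further derivatives $(x\partial_x)^mK_0$, are bounded on $(0,\infty)$. This justifies the differentiation, and shows that $D^mA$ is bounded and $B>0$. Taking $x$ as the variable of integration, we find
\[
-r\,DA=\frac12\int_0^\infty xK_1(x)\,\frac{e^{-2\mu t}}{\cosh t}\,\d x,\qquad t=\operatorname{arsinh}\frac{x}{2r}.
\]
The integrand increases with $r$. Hence $0\leq D(-r\,DA)=-r(DA+B)$.

\smallskip

(ii) In \eqref{Watson}, apply $\partial/\partial\mu$ to the first identity and $D$ to the second, and add. The result is $\dot J\,DY-\dot Y\,DJ=\frac2\pi DA$. Therefore
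\[
\tfrac2\pi\dot J=J\,(\dot J\,DY-\dot Y\,DJ)-(\dot J\,Y-J\,\dot Y)\,DJ=\tfrac2\pi\,(J\,DA-2A\,DJ).
\]

(iii) Let $L=D^2+N$. From $LJ=0$ and $DN=2r^2$ we get $L(DJ)=-2r^2J$, and so
\begin{align*}
L(J\,DA)&=J\,D^3A+2(DJ)(D^2A),\\
L(A\,DJ)&=(DJ)(D^2A)-2NJ\,DA-2r^2AJ .
\end{align*}
Substituting (ii) into $L\dot J=2\mu J$ and cancelling $J$, whose zeros are isolated, we obtain
\[
D^3A+4N\,DA+4r^2A=2\mu .
\]
One more application of $D$ gives (iii).

\smallskip

(iv) By \eqref{ODE} and \eqref{origin}, the function $W=J\,D\dot J-\dot J\,DJ$ satisfies $DW=2\mu J^2$ and $W(0^+)=0$. Thus $Dg=W/J^2>0$. Next, the logarithmic derivative of the product formula \cite[\S15.41]{Wa}
\[
J(r)=\frac{(r/2)^\mu}{\Gamma(\mu+1)}\prod_{n\geq1}\Big(1-\frac{r^2}{j_{\mu,n}^2}\Big)
\]
gives $\mu-h=r^2S$, where $S=\sum_{n\geq1}2/(j_{\mu,n}^2-r^2)$ is increasing on each arch. By \eqref{ODE} we conclude that $N+h^2=D(r^2S)\geq2r^2S=2(\mu-h)$.
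\end{proof}

\subsection{The derivative on an arch}
Fix $n\geq0$, and set
\[
\alpha:=d-\nu q=2-\nu(q-2),\qquad a:=\min\{2,\,q/2\},\qquad c:=2-a .
\]
The hypothesis $q\geq2d/(d-1)$ says exactly that $\alpha\leq q/2$. As $q>2$, we also have $\alpha\leq2$. Hence
\begin{equation}\label{param}
\alpha\leq a\qquad\text{and}\qquad 0\leq c\leq\nu(q-2).
\end{equation}
The zeros $j_{\mu,n}$ depend smoothly on $\mu$ \cite[\S15.6]{Wa}. In view of \eqref{origin}, the function $I_n$ is continuous on $[\nu,\infty)$ and may be differentiated under the integral sign for $\mu>\nu$. Its integrand vanishes at the endpoints, so
\[
I_n'(\mu)=T(\alpha),\qquad\text{where}\qquad T(s):=q\int |J|^q\,g\,r^{s}\,\frac{\d r}{r}.
\]
From now on $\mu>\nu$ is fixed, and all integrals are taken over the arch $(j_{\mu,n},j_{\mu,n+1})$. We must show that $T(\alpha)<0$.

\subsubsection{Changing the weight}
By the standard single sign change argument, it suffices to prove
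\begin{equation}\label{goal}
T(a)<0 .
\end{equation}
Indeed, assume \eqref{goal}, so that $g$ is negative somewhere. If $g<0$ on the whole arch, then $T(\alpha)<0$. Otherwise, by Lemma \ref{facts}\,(iv), there is a point $\rho$ of the arch such that $g\leq0$ to its left and $g\geq0$ to its right. Since $\alpha\leq a$, we have $g\,r^{\alpha}\leq\rho^{\alpha-a}g\,r^a$ on both sides of $\rho$. Therefore $T(\alpha)\leq\rho^{\alpha-a}\,T(a)<0$.

\subsubsection{Integrating by parts}
Lemma \ref{facts}\,(ii) gives $q|J|^qg=q|J|^q\,DA-2A\,D(|J|^q)$. Integrating the last term by parts, we get
\begin{equation}\label{first}
T(a)=\int|J|^q\,r^a\,\big((q+2)\,DA+2aA\big)\,\frac{\d r}{r}.
\end{equation}
Put $F:=|J|^q\,r^{-c}$, so that $|J|^qr^a=r^2F$. We eliminate the undifferentiated $A$ by means of Lemma \ref{facts}\,(iii), and then move $D^2$ from $B$ to $F$:
\begin{align}
T(a)&=\int\Big((q+2-3a)\,r^2F\,DA-\frac a4\,F\,(D^2B+4NB)\Big)\frac{\d r}{r}\nonumber\\
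&=\int\Big((q+2-3a)\,r^2F\,DA-\frac a4\,B\,(D^2F+4NF)\Big)\frac{\d r}{r}.\label{second}
\end{align}
The boundary terms in \eqref{first} and \eqref{second} are multiples of $r^2FA$ and $F\,DB-B\,DF$, and they vanish. At a positive zero of $J$, the function $F$ is of class $C^2$ and $F=DF=0$, because $q>2$. At the origin, $F$, $DF$ and $D^2F$ are $O(r^{\mu q-c})$, where $\mu q-c\geq2\mu>0$ by \eqref{param}, while Lemma \ref{facts}\,(i) shows that $A=O(|\log r|)$ and that $B$, $DB$ and $D^2B$ are bounded.

From $DF=(qh-c)F$ and \eqref{ODE} we find $D^2F=\big((qh-c)^2-q(N+h^2)\big)F$. So \eqref{second} becomes
\begin{equation}\label{key}
T(a)=\int F\,\Big((q+2-3a)\,r^2\,DA-\frac a4\,B\,E\Big)\frac{\d r}{r},
\end{equation}
where
\[
E:=(4-q)(N+h^2)+(qh-c)^2-4h^2 .
\]

\subsubsection{Conclusion}
Suppose first that $q\geq4$. Then $a=2$ and $c=0$, and the factor multiplying $F$ in \eqref{key} is
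\[
(q-4)\big(r^2\,DA+\tfrac12NB\big)-\tfrac12\,q(q-1)\,B\,h^2 .
\]
By Lemma \ref{facts}\,(i) we have $r^2\,DA+\frac12NB\leq r^2(DA+B)\leq0$. Since $B>0$ and $h\not\equiv0$, we obtain \eqref{goal}.

Suppose now that $q<4$. Then $a=q/2$, $4-q=2c$ and $q+2-3a=c>0$. As $DA<0$, the first term in \eqref{key} is negative, and it is enough to see that $E\geq0$. We use Lemma \ref{facts}\,(iv) and complete the square:
\[
E\geq4c(\mu-h)+(qh-c)^2-4h^2=(q^2-4)\Big(h-\frac{c}{q-2}\Big)^2+4c\Big(\mu-\frac{c}{q-2}\Big).
\]
Both terms on the right are nonnegative, because $c/(q-2)\leq\nu<\mu$ by \eqref{param}. Thus \eqref{goal} holds in this case too, and Theorems \ref{Thm2} and \ref{Thm1} are proved. \qed

\end{document}
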